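\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\X}{\mathcal X}
\newcommand{\N}{\mathbb N}
\newcommand{\Ram}{\mathsf R}
\newcommand{\val}{\operatorname{val}}

\title{Finite-valued Streaming String Transducers\\ with and without Copying}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A transducer is finite-valued when its number of outputs per input is bounded. Filiot, Jecker, L\"oding, Muscholl, Puppis and Winter proved that this property is decidable for copyless streaming string transducers (SSTs). They asked how large the bound can be, how hard equivalence is, and what happens when variables can be copied or outputs grow polynomially.

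We show that finite valuedness is decidable for all copyful SSTs of polynomial growth. Such a transducer, if finite-valued, has at most doubly exponentially many outputs per input, and doubly exponentially many already occur for copyless SSTs with one state. With no assumption on growth, we decompose every $k$-valued copyful SST into $k$ deterministic ones, which makes equivalence decidable. For $k$-valued copyless SSTs, with $k$ in unary, we prove that equivalence is \textsc{ExpSpace}-complete. Finally, when outputs are evaluated in a free group, finite valuedness is decidable under polynomial growth and undecidable in general.
\end{abstract}

\section{Introduction}

A streaming string transducer (SST) reads its input once and assembles its output in finitely many string variables. Alur and \v Cern\'y~\cite{AC10} introduced the model with \emph{copyless} updates, which never duplicate the content of a variable. Outputs then have linear length, and the deterministic machines compute exactly the regular functions. If copying is allowed, outputs can be exponentially long, but equivalence of deterministic machines is still decidable~\cite{FR21,BDSW17}. In between lie the SSTs of \emph{polynomial growth}, such as one that lists all prefixes of its input. In the deterministic case they are as expressive as two-way transducers with boundedly many marbles~\cite{DFG20}. In this article SSTs are non-deterministic and may copy, unless stated otherwise.

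Non-determinism makes equivalence undecidable, even for one-way transducers~\cite{FR68}. The classical remedy is to bound the number of outputs per input. For one-way transducers, finite valuedness is decidable and the valuedness is at most exponential when finite~\cite{Web90}. Moreover, a $k$-valued transducer is a union of $k$ unambiguous ones~\cite{Web96,SdS10}, and equivalence of such transducers is decidable~\cite{CK86}. The related question of bounding the ambiguity of finite automata is treated in~\cite{WS91,KMRW26}.

For copyless SSTs, $k$-valuedness was shown decidable in~\cite{AD11}, and equivalence of finite-valued machines in~\cite{MP19}. Filiot et al.~\cite{F25} then proved that finite valuedness is decidable in \textsc{PSpace}. They also proved a decomposition theorem, from which they obtained an elementary procedure for equivalence, against a \textsc{PSpace} lower bound. Their proofs rest on a notion of delay between runs~\cite{FJLW23}, and on the fact that pumping a loop yields outputs of the form $w_0u_1^iw_1\cdots u_r^iw_r$. Both tools are specific to copyless updates. They left open the largest possible valuedness, the complexity of equivalence, and the extensions to copying and to polynomial growth. On the first question, SSTs behave differently from one-way transducers.

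\begin{example}\label{ex}
Consider an SST with one state, variables $X_1,\dots,X_m$, and output $X_1\cdots X_m$. On the input letter $i\in\{1,\dots,m\}$ it chooses $c\in\{a,b\}$, sets $X_i:=X_1\cdots X_{i-1}\,c$, and empties $X_1,\dots,X_{i-1}$. It is copyless. By induction $|X_i|\le 2^{i-1}$, so it is finite-valued. Let $u_1=1$ and $u_i=u_{i-1}\,i\,u_{i-1}$. On $u_m$, each of the $2^m-1$ chosen letters reaches its own position in the output. Hence this input has $2^{2^m-1}$ outputs.
\end{example}

\paragraph{Contributions.}
Our main result extends the decidability theorem of~\cite{F25} from copyless SSTs to all SSTs of polynomial growth. It does so through a bound on the valuedness.

\begin{theorem}\label{main}
Every finite-valued SST $T$ of polynomial growth with $m$ variables is $K$-valued, for a computable number $K$ with
\[
\log_2K\le |T|^{O(1)}\cdot 2^{O(m^4)}.
\]
Finite valuedness is decidable for SSTs of polynomial growth.
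\end{theorem}

The bound is new for copyless SSTs too. By Example~\ref{ex}, its doubly exponential dependence on $m$ cannot be avoided. For fixed $m$ it is singly exponential, as for one-way transducers.

For decomposition and equivalence, no restriction on copying is needed.

\begin{theorem}\label{copyful}
It is decidable whether a given SST is $k$-valued, for a given $k$. Every $k$-valued SST is effectively a union of $k$ deterministic SSTs. Equivalence of finite-valued SSTs is decidable.
\end{theorem}

In the copyless case we obtain matching complexity bounds.

\begin{theorem}\label{expspace}
Equivalence of $k$-valued copyless SSTs, with $k$ given in unary, is \textsc{ExpSpace}-complete. It is \textsc{PSpace}-complete when $k\ge1$ and the number of variables are fixed.
\end{theorem}

We do not know whether the growth hypothesis can be removed from Theorem~\ref{main}. Our last result shows that any proof removing it must use a property of free monoids that fails in free groups. In an \emph{SST with cancellation}, letters come in pairs $a,\bar a$, and the output is reduced in the free group at the end of the run. Growth refers to the output before reduction.

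\begin{theorem}\label{group}
Theorems~\ref{main} and~\ref{copyful} hold for SSTs with cancellation. Without the growth hypothesis, finite valuedness of SSTs with cancellation is undecidable.
\end{theorem}

\section{Preliminaries}

We write $\N$ and $\N_+$ for the non-negative and the positive integers.

\paragraph{Words.}
A word $w$ has \emph{period} $p\ge1$ if $w[i]=w[i+p]$ whenever both letters exist. We identify the alphabet $\Sigma$ with $\{1,\dots,b-1\}$ and let $\val(w)$ be the value of $w$ in base $b$. This map is injective. The \emph{code} of $w$ is the pair $(\val(w),b^{|w|})$. Concatenation acts on codes by $(x,y)(x',y')=(xy'+x',yy')$, which is affine in each argument.

\paragraph{Streaming string transducers.}
An \emph{update} of a finite set $\X$ of variables is an endomorphism of $(\Sigma\cup\X)^*$ that fixes $\Sigma$. An SST $T$ has finitely many states, some initial and some final, and a finite set $\Delta$ of transitions. Each transition carries an input letter and an update, and each final state $q$ carries a word $O(q)\in(\Sigma\cup\X)^*$. Throughout, $n$ is the number of states, $m\ge1$ is the number of variables, and $|T|$ is the length of the description of $T$.

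A run with updates $\alpha_1,\dots,\alpha_\ell$ induces the update $\alpha_1\circ\dots\circ\alpha_\ell$. We denote a run and its induced update by the same symbol. A run $\rho$ from an initial state to a final state $q$ is \emph{accepting}, and its output is $\rho(O(q))$ with all variables erased. The SST is \emph{$k$-valued} if no input has more than $k$ outputs, \emph{finite-valued} if it is $k$-valued for some $k$, and \emph{unambiguous} if no input has two accepting runs. It has \emph{polynomial growth} if output lengths are bounded by a polynomial in the input length. It is \emph{copyless} if no variable occurs twice in a word $O(q)$, or in $\alpha(X_1)\cdots\alpha(X_m)$ for the update $\alpha$ of a transition.

\paragraph{Tuples of runs.}
We write a run as its first state followed by its transitions. Runs on a common input can then be ordered lexicographically and read in parallel by a finite automaton, so we may speak of regular sets of tuples of runs. For runs $\rho,\rho'$ with the same input and endpoints, we write $\rho\equiv\rho'$ if $x\rho y$ and $x\rho'y$ have equal outputs for all runs $x,y$ that make them accepting. This relation is a congruence.

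\subsection{Loops and pumping}

Call an SST \emph{tame} if $X$ occurs at most once in $\alpha(X)$, for every variable $X$ and every cyclic run $\alpha$. Copyless SSTs are tame. The next observation is familiar from~\cite{WS91,DFG20}.

\begin{lemma}\label{tame}
Every SST of polynomial growth can be made tame, without changing its outputs, by deleting occurrences of variables from its updates.
\end{lemma}

\begin{proof}
Call $(p,X)$ useful if some run from an initial state to $p$ makes $X$ non-empty, and some run from $p$ to a final state sends $X$ to the output. In the transitions leaving $p$, delete from the right-hand sides all $X$ with $(p,X)$ not useful. An output letter only passes through useful pairs, so outputs are unchanged. Suppose that a cycle $\alpha$ at $p$ still has two occurrences of $X$ in $\alpha(X)$. Then $(p,X)$ is useful, and iterating this cycle in the original SST gives outputs of exponential length.
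\end{proof}

The \emph{type} of a run $\alpha$ from $p$ to $q$ is $(p,M,q)$, where $M$ is the Boolean matrix with $M(X,Y)=1$ iff $X$ occurs in $\alpha(Y)$. Matrices multiply when runs are concatenated. A type $e=(p,M,p)$ with $M^2=M$ is \emph{idempotent}, and a run of this type is an \emph{$e$-loop}. A \emph{long $e$-loop} is a concatenation of $m$ (equivalently, at least $m$) $e$-loops. Let $\Ram(d,r)=(r\,2^{4d^2})^{2d^2}$.

\begin{theorem}[{Jecker~\cite[Theorems 1 and 2]{Jec21}}]\label{ramsey}
Every sequence of $\Ram(d,r)$ Boolean $d\times d$ matrices has $r$ consecutive non-empty factors whose products are one and the same idempotent.
\end{theorem}

\begin{corollary}\label{triples}
Let $L=n^3\,\Ram(3m,2m+2)$. Suppose that a run, or a triple of runs with a common input, is cut into at least $L$ pieces. Then there are $2m+2$ consecutive non-empty groups of pieces that form, in each run, loops of one idempotent type.
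\end{corollary}

\begin{proof}
Keep the cut points carrying a most frequent tuple of states, and apply Theorem~\ref{ramsey} to block-diagonal matrices.
\end{proof}

With copying, a pumped output may look like $ab\,a^2b\cdots a^ib$, so equations between words with repeated factors no longer suffice. We use the Magnus expansion instead~\cite[Chapter 5]{MKS}. In the monoid algebra $\mathbb Q[(\Sigma\cup\X)^*]$, let $I$ be the ideal generated by the elements $s-1$ with $s\in\Sigma\cup\X$. For $d\ge1$, let $A_d$ be the quotient by $I^{d+1}$. The products of at most $d$ elements $s-1$ form a basis of $A_d$. By a triangular change of basis, so do the words of length at most $d$. In particular, any two distinct words are separated in some $A_d$.

Updates preserve $I$, as does the erasing of variables, so they act linearly on $A_d$. A sequence $(\rho_i)$ of runs with common endpoints, indexed by $\N$ or $\N_+$, is \emph{polynomial} if for every $d$ the matrix of $\rho_i$ on $A_d$ has entries that are polynomials in $i$. Termwise concatenation preserves this property.

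\begin{lemma}\label{pump}
In a tame SST, let $\alpha$ be a long $e$-loop and let $\tau$ be an $e$-loop or empty. Then $(\alpha(\tau\alpha)^i)_{i\in\N}$ is polynomial.
\end{lemma}

It is essential that $i=0$ is included. This will let us insert material into a run, use it, and delete it again.

\begin{proof}
Let $M$ be the matrix of $e$. It is a transitive relation. If $M(X,Y)=M(Y,X)=1$ with $X\ne Y$, then $M(X,X)=1$ and $X$ occurs twice in $\alpha^2(X)$, contrary to tameness. We can therefore number the variables so that every $e$-loop maps $X_j$ to a word over $\Sigma\cup\{X_1,\dots,X_j\}$. Call $X_j$ \emph{recurrent} if $M(X_j,X_j)=1$. In that case it occurs exactly once in this word.

Fix $d$. Let $Y$ consist of the letters and the recurrent variables, and let $S$ be the unital subalgebra of $A_d$ generated by $\alpha(Y)$. We first show that $S=\alpha(A_d)$. Every word is $1$ plus a nilpotent element, so $S$ contains the inverse of each word it contains. Write $\alpha=\alpha_1\cdots\alpha_m$ as a concatenation of $e$-loops, and let $x_{j,t}=(\alpha_1\cdots\alpha_t)(X_j)$. We prove by induction on $j$ that $x_{j,t}\in S$ for $j\le t\le m$. If $X_j$ is not recurrent, then $x_{j,t}$ is a product of letters and of words $x_{h,t-1}$ with $h<j$, all of which lie in $S$. If $X_j$ is recurrent, then $x_{j,t}=u\,x_{j,t-1}\,v$ for two such products $u,v$. Since $x_{j,m}\in S$, we conclude by descending on $t$. Taking $t=m$ gives $S=\alpha(A_d)$.

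The $e$-loop $\beta=\alpha\tau$ maps $A_d$ into $S$. We show that it is unipotent on $S$. On $I/I^2$, the matrix of $\beta$ counts occurrences of symbols. It is triangular, and its generalized eigenspace $U$ for the eigenvalue $1$ has dimension $|Y|$. Let $J=S\cap I$. The image of $J/J^2$ in $I/I^2$ contains the range of $\beta$, and hence contains $U$. But $J/J^2$ is spanned by the $|Y|$ elements $\alpha(y)-1$. So it maps isomorphically onto $U$, and $\beta$ is unipotent on it. Each $J^h/J^{h+1}$ is a quotient of a tensor power of $J/J^2$, while $S/J=\mathbb Q$ and $J^{d+1}=0$. Thus $(\beta-\mathrm{id})^r$ vanishes on $S$ for some $r$. For all $i\ge0$ we obtain
\[
\alpha(\tau\alpha)^i=\beta^i\circ\alpha=\sum_{h<r}\binom ih(\beta-\mathrm{id})^h\circ\alpha\qquad\text{on }A_d.\qedhere
\]
\end{proof}

The next lemma takes over the role played in~\cite{F25} by word inequalities and systems of them.

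\begin{lemma}\label{generic}
\begin{enumerate}
\item[(a)] Two polynomial sequences of accepting runs have equal outputs either at all indices or at finitely many. Hence, if two polynomial sequences with termwise equal inputs satisfy $\rho_i\equiv\rho'_i$ for all $i\ge1$, then $\rho_0\equiv\rho'_0$.
\item[(b)] Let $\rho_1,\dots,\rho_r$ be accepting runs depending on finitely many parameters. Suppose that for each $i<j$ there is a set of parameter values, a product of copies of $\N$ and $\N_+$, on which $\rho_i$ and $\rho_j$ are defined, have equal inputs, and are polynomial in each parameter separately. Suppose also that their outputs differ somewhere in this set. Then some input has at least $r$ outputs.
\end{enumerate}
\end{lemma}

\begin{proof}
If the outputs differ at one index, then some coordinate of their difference in some $A_d$ is a non-zero polynomial. This gives (a). For (b), choose for each pair a point where the outputs differ. By (a), we can replace the first coordinates of all these points by one common positive value and keep all the inequalities. Treating the other coordinates in turn makes the points coincide.
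\end{proof}

\subsection{Comparing copyless runs}\label{compare}

This subsection is needed only for Theorem~\ref{expspace}. We approximate the relation ``having different outputs'' by a relation that an automaton of singly exponential size can test.

Fix a copyless SST and $k\ge1$. We regard the evaluation of $O$ as an extra step at the end of an accepting run, and let this step append a fresh letter $\$$. Distinct outputs then differ at a common position. Let $c\ge1$ bound the number of letters written in one step, and put
\[
G=n^{k+1}4^{4m}\,\Ram((k+1)m,m),\qquad P=(G+1)c,\qquad D=2cG\bigl(4P+3+(k+1)^2\bigr).
\]
The \emph{window} of a position $x$ in a word is the factor formed by the positions at distance at most $P$ from $x$.

Let $\rho,\rho'$ be accepting runs on the same input, with outputs $v,v'$. For positions $x$ of $v$ and $x'$ of $v'$, let $\delta_{x,x'}(t)$ be the number of letters of $v[1..x]$ written by $\rho$ up to time $t$, minus the number of letters of $v'[1..x']$ written by $\rho'$ up to time $t$. This quantity starts at $0$, ends at $x-x'$, and changes by at most $c$ per step. It is a difference of weights in the sense of~\cite{FJLW23}.

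\begin{definition}
The run $\rho'$ \emph{challenges} $\rho$ if there are $x,x'$ with $v[x]\ne v'[x']$ such that
\begin{enumerate}
\item[(i)] $x=x'$, or
\item[(ii)] the least period of the window of $x$ in $v$ divides $x-x'$, and $\delta_{x,x'}$ increases by at least $D$ over one time interval and decreases by at least $D$ over another.
\end{enumerate}
\end{definition}

If $\rho'$ does not challenge $\rho$, then $v=v'$.

To locate a position we use the method of~\cite{AC11}. Mark one output letter. At each time, every variable has one of four \emph{statuses}: it holds the marked letter, it will end up before it, it will end up after it, or it will be dropped. Consistency of the statuses at consecutive times is a condition on a single update. A consistent sequence of statuses is the true one, and it determines the status of every written letter.

To \emph{decorate} an accepting run is to attach to each written letter that reaches the output the two halves of its window. Every accepting run has exactly one decoration.

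\begin{lemma}\label{nfa}
Decorated runs are recognized by an unambiguous automaton with $2^{O(mP\log|T|)}$ states. Given a decorated run $\rho$ and an accepting run $\rho'$, a non-deterministic automaton with $2^{O(m)}D^{O(1)}$ states can test whether $\rho'$ challenges $\rho$.
\end{lemma}

\begin{proof}
The first automaton guesses which variables will be dropped. For every other non-empty variable it stores the first and last decorated letter. It checks that windows overlap correctly whenever two letters become adjacent, and it checks the two ends of the output.

The second automaton guesses the two marked letters and the statuses, from which it knows each change of $\delta_{x,x'}$. For (ii), it counts modulo a guessed number at most $2P+1$, which it compares with the decoration. It verifies the increase and the decrease with counters bounded by $D$, each started at a guessed extremum. For (i), it is enough to count exactly while $|\delta_{x,x'}|<D$. Indeed, if $x=x'$ and this range is left, then (ii) holds.
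\end{proof}

The following lemma uses the idea of~\cite{FJLW23} that a large delay can be pumped into a mismatch.

\begin{lemma}\label{challenge}
Let $\rho_0,\dots,\rho_k$ be accepting runs on a common input, each challenging all the earlier ones. Then the SST is not $k$-valued.
\end{lemma}

\begin{proof}
Consider a pair $\rho=\rho_i$, $\rho'=\rho_j$ with $i<j$ and equal outputs $v$. The challenge is then of kind (ii), with $x\ne x'$.

\emph{A window with no short period.} Let $y$ lie between $x$ and $x'$, inclusive. Over any time interval, the change of $\delta_{y,y}$ is at least that of $\delta_{x,x'}$ if $x<x'$, and at most that of $\delta_{x,x'}$ if $x>x'$. In both cases $|\delta_{y,y}|$ reaches $D/2$. In particular $y\ge D/2>P$, so the window of $y$ has more than $P$ letters.

Suppose that all these windows have a period at most $P$. Then none contains $\$$, so all have length $2P+1$. Consecutive ones overlap in $2P$ letters, so by the Fine--Wilf theorem they have the same least period. Their union has this period too, which gives $v[x]=v[x']$, a contradiction. We fix $y$ whose window $W$ has no period at most $P$.

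\emph{Loops that shift the window.} Say that $\delta=\delta_{y,y}$ reaches $+D/2$; the other sign is symmetric. For $0\le h\le D/(2c)$, let $t_h$ be the first time at which $\delta\ge hc$. Then $hc\le\delta(t_h)<(h+1)c$. Divide the intervals $[t_h,t_{h+1}]$ into consecutive groups of $G$. Discard the groups that contain the extra last step, or a step in which $\rho$ or $\rho'$ writes a letter of $W$. At most $4P+3$ groups are discarded, so at least $(k+1)^2$ remain.

Mark the first and last letter of $W$ in both runs. Colour each $t_h$ by the states of all $k+1$ runs and by the statuses for these four marks. By Theorem~\ref{ramsey}, each remaining group contains two equally coloured times $t_h<t_{h'}$ between which all $k+1$ runs are long loops. Call such an interval a \emph{candidate}. Over it, $\delta$ increases by some $p$ with $1\le p\le P$.

Repeat a candidate once more in $\rho$ and $\rho'$. The statuses repeat as well, so no letter written in either copy falls between the marks. The letters written outside the loop keep their order. To see this, let $\alpha$ be a copyless $e$-loop and let $Y$ occur in $\alpha(X)$. By idempotency, $Y$ occurs in $\alpha(Z)$ for some $Z$ occurring in $\alpha(X)$, and copylessness forces $Z=X$. So $\alpha(X)$ contains $X$ whenever it contains a variable, and its other variables are mapped into $\Sigma^*$. Hence $\alpha$ and $\alpha^2$ agree once letters are erased.

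Thus $W$ occurs in both new outputs, at positions that differ by $p$. As $W$ does not have period $p$, the new outputs differ.

\emph{Pumping all pairs.} We choose one candidate for each pair with equal outputs, so that the chosen intervals do not overlap. For this, repeatedly choose the candidate that ends first among the pairs not yet served, and discard the candidates that start before it ends. Every other pair loses at most one of its $(k+1)^2$ candidates per round, so all pairs are served. Now take the numbers of extra copies of the chosen loops as parameters. By Lemmas~\ref{pump} and~\ref{generic}(b), some input has $k+1$ outputs.
\end{proof}

\section{Decomposition and equivalence}

Both decompositions below select runs lexicographically, as in~\cite{SdS10,F25}. They differ in how an automaton knows that two runs have the same output.

\subsection{Arbitrary SSTs}

We use irreducible components of a Zariski closure as states. Bell and Smertnig use the linear analogue of this idea for weighted automata~\cite{BS23}.

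\begin{lemma}\label{choice}
Let $\mathcal K$ be a regular set of tuples of accepting runs with a common input, possibly of different SSTs, and let $J$ be a set of pairs of indices. One can decide whether every tuple in $\mathcal K$ has equal outputs at some pair in $J$. If so, one can compute regular sets $\mathcal K_{ij}$, for $(i,j)\in J$, with union $\mathcal K$, such that outputs $i$ and $j$ are equal throughout $\mathcal K_{ij}$.
\end{lemma}

\begin{proof}
Assume that the property holds. Take a deterministic automaton for $\mathcal K$ that remembers the current states of the runs. Represent the contents of all variables by their codes. For each state $s$, let $V_s$ be the Zariski closure, over $\mathbb C$, of the set of points with which $s$ is reached. It has finitely many irreducible components.

A transition from $s$ to $s'$ acts by a polynomial map that sends $V_s$ into $V_{s'}$. It therefore sends each component of $V_s$ into some component of $V_{s'}$, and we fix one such. We also fix a component containing the initial point. This gives a finite deterministic automaton with states $(s,Z)$, where the component $Z$ always contains the current point. If $s$ is accepting, then $V_s$ is covered by the closed sets ``outputs $i$ and $j$ are equal'', for $(i,j)\in J$. By irreducibility, each $Z$ lies in one of them. So the sets $\mathcal K_{ij}$ exist.

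Equality of two outputs on a given regular set is an instance of the zeroness problem for polynomial automata. This problem asks whether a deterministic machine with polynomial register updates over $\mathbb Q$ always outputs $0$, and it is decidable~\cite{BDSW17}. We can thus search in parallel for suitable sets $\mathcal K_{ij}$ and for a tuple violating the property. Exactly one search succeeds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{copyful}]
Apply Lemma~\ref{choice} to all $(k+1)$-tuples of accepting runs with a common input, and all pairs $i<j$. This decides $k$-valuedness.

If $T$ is $k$-valued, call two runs \emph{linked} when they are the components $i$ and $j$ of a tuple in some $\mathcal K_{ij}$. This relation is regular, linked runs have equal outputs, and any $k+1$ accepting runs on one input include two linked ones. Select the accepting runs that are not linked to a smaller run. They form a regular set, with at most $k$ runs per input, and it contains the least run for each output. Guessing the $i$-th selected run, for $1\le i\le k$, gives $k$ unambiguous SSTs whose union is equivalent to $T$. After trimming, each is determinized by a subset construction with one copy of the variables per state.

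To decide whether an SST $T_0$ is included in a finite-valued $T$, first find $k$ by trying $k=1,2,\dots$. For $0\le j\le k$, consider the tuples $(\rho_0,\dots,\rho_j)$ in which $\rho_0$ is an accepting run of $T_0$ and $\rho_1,\dots,\rho_j$ lists the selected runs of $T$ on its input. Apply Lemma~\ref{choice} to this regular set, with the pairs $(0,i)$ for $1\le i\le j$.
\end{proof}

\subsection{Copyless SSTs}

\begin{proposition}\label{decomp}
Every $k$-valued copyless SST $T$ is a union of $k$ unambiguous copyless SSTs with the same variables and at most $2^E$ states, where $E=|T|^{O(k^2)}2^{O(k^5m^4)}$.
\end{proposition}

\begin{proof}
For a given input, build a list of runs by repeatedly appending the least accepting run that challenges all the runs already listed. By Lemma~\ref{challenge}, this stops after at most $k$ runs. Every accepting run then fails to challenge some listed run, so the list produces all outputs.

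For $0\le j\le k$, we build an unambiguous automaton $\mathcal B_j$ that reads an input with $j$ decorated runs and accepts iff they form the list. It checks the decorations and three further conditions. Each run challenges the earlier ones; no smaller accepting run challenges those same earlier runs; and no accepting run challenges all $j$ runs. By Lemma~\ref{nfa}, each instance of these conditions, or its negation, is recognized by a non-deterministic automaton with $n\,(2^{m}D)^{O(k)}$ states. Subset constructions and a product give the bound. The $i$-th SST guesses $j\ge i$ and the list, simulates $\mathcal B_j$, and applies the updates of the $i$-th run.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{expspace}]
\emph{Upper bound.} We test whether $T_0$ is not included in $T$, letting $|T|$ and $m$ bound the parameters of both. This is so iff, for some $j\le k$, there are a tuple $(\rho_1,\dots,\rho_j)$ accepted by $\mathcal B_j$ and an accepting run $\rho_0$ of $T_0$ on the same input whose outputs $v_i$ satisfy
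\[
f=\prod_{i=1}^j\bigl(\val(v_0)-\val(v_i)\bigr)\ne0.
\]
Let $\mathcal V$ be the space of polynomials in the codes of the variables of these runs that have degree at most $k$ in each code. Its dimension is at most $(k+1)^{2m(k+1)}$. By copylessness, it contains $f$ for each tuple of final states, and it is closed under substitution of updates.

Evaluation at the current contents of the variables is a linear form on $\mathcal V$, and transitions act linearly on such forms. For each state of $\mathcal B_j\times T_0$, consider the span of the forms reached within $\ell$ steps. Once an increase of $\ell$ enlarges none of these spans, no later increase does. So if there is a witness, there is one of length at most $\dim\mathcal V$ times the number of states, which is $2^{E^{O(1)}}$.

We guess such a witness letter by letter, computing the transitions of $\mathcal B_j$ as we go. We verify one mismatch between $v_0$ and each $v_i$, using statuses and binary counters. This takes space $E^{O(1)}$, and Savitch's theorem gives both upper bounds.

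\emph{Lower bound.} \textsc{PSpace}-hardness follows from equivalence of non-deterministic automata. For \textsc{ExpSpace}-hardness we describe invalid computations, following~\cite{MS72}. Take a deterministic Turing machine that uses fewer than $2^r$ cells on a given input, with $r$ polynomial. Write its computation as an infinite word $\#c_0\#c_1\cdots$, indexed from $0$, with $|\#c_i|=2^r$. For $i\ge1$, the letter at $i+2^r$ is a fixed function of those at $i-1,i,i+1$. The machine accepts iff some finite word has none of these faults:
\begin{itemize}
\item it contains no accepting state, or it does not start with $\#$, the initial configuration padded with some number of blanks, and $\#$;
\item it has a $\#$ strictly between positions $0$ and $2^r$, or another letter at position $2^r$;
\item the letter at some position $i+2^r$ violates the rule.
\end{itemize}
Insert $r$ padding symbols after each letter. A \emph{certificate} is a second word of the same length. It names a fault, marks at most two positions, and writes $0,1,2,\dots$ in binary, without overflow, on the paddings between the marks. The last number tells whether the marks are at distance $2^r$ or closer. Certificates can be checked by $s=r+1$ complete deterministic automata of polynomial size: one per bit checks that bit in all increments, and one checks the rest. We also give a certificate to every wrongly padded word. The machine then rejects iff every non-empty word has a certificate.

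We build an SST that reads a non-empty word and guesses a certificate. It has a variable $X_{h,q}$ for each state $q$ of the $h$-th automaton. For each $h$, the variable of the current state holds the letter $a$ and the others are empty. The first transition writes these letters. Later ones set $X_{h,q}$ to the concatenation of the $X_{h,p}$ such that $p$ moves to $q$, which is copyless by determinism. The output concatenates the variables of accepting states, so it is $a^s$ exactly when the certificate is correct. Add a branch that outputs any of $a^0,\dots,a^{s-1}$ on every non-empty word. The result is $(s+1)$-valued. It is equivalent to the SST producing all of $a^0,\dots,a^s$ on every non-empty word iff the machine rejects.
\end{proof}

\section{Finite valuedness}

We now prove Theorem~\ref{main}. We first derive two ways of changing a run of a finite-valued SST without changing its output. The first shows that an output is determined by a bounded amount of information together with a few input positions. The second shows that these positions can be drawn from small sets. By Lemma~\ref{tame}, we may assume that $T$ is tame.

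\subsection{Two necessary conditions for finite valuedness}

\begin{proposition}\label{replace}
Let $T$ be tame and finite-valued. If $\alpha,\beta$ are long $e$-loops and $\tau,\tau'$ are $e$-loops with the same input, then $\alpha\tau\beta\equiv\alpha\tau'\beta$.
\end{proposition}

\begin{proof}
Suppose that $x\alpha\tau\beta y$ and $x\alpha\tau'\beta y$ have different outputs. By Lemmas~\ref{pump} and~\ref{generic}(a), this remains so when $\beta$ is replaced by $\beta(\alpha\beta)^i$ for some $i\ge1$. So $x\alpha\gamma y'$ and $x\alpha\gamma'y'$ have different outputs for some $y'$, where $\gamma=\tau\beta\alpha$ and $\gamma'=\tau'\beta\alpha$. For any $r$ and $1\le j\le r$, let
\[
\rho_j=x\,\alpha\,\gamma^{i_1}\cdots\gamma^{i_{j-1}}\,(\gamma')^{i_j}\,\gamma^{i_{j+1}}\cdots\gamma^{i_r}\,y'.
\]
Each power is preceded by $\alpha$, so these runs are polynomial in each exponent. Setting $i_j=1$ and the other exponents to $0$ separates $\rho_j$ from all other runs. By Lemma~\ref{generic}(b), some input has $r$ outputs. As $r$ is arbitrary, this is a contradiction.
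\end{proof}

The second condition concerns the moment at which a run passes from one loop to another. Fix idempotent types $e$ at a state $p$ and $f$ at a state $q$.

\begin{definition}
A \emph{track} is a pair $(\lambda,\nu)$ of an $e$-loop and an $f$-loop with the same input. It is \emph{long} if both loops are. A \emph{switch} is a triple $(\lambda,\mu,\nu)$, where $(\lambda,\nu)$ is a track and $\mu$ is a run from $p$ to $q$ on the same input. A switch is \emph{padded} if it has the form
\[
z_1\,s\,z_2=(\lambda_1\lambda\lambda_2,\ \lambda_1\mu\nu_2,\ \nu_1\nu\nu_2)
\]
for a switch $s=(\lambda,\mu,\nu)$ and long tracks $z_i=(\lambda_i,\nu_i)$.
\end{definition}

A sequence of tracks and switches with exactly one switch underlined denotes a run from $p$ to $q$. This run follows the first components before the underlined switch, the middle component on it, and the last components after it. Switches that are not underlined thus act as tracks.

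\begin{proposition}\label{move}
Let $T$ be tame and finite-valued, and let $F=(|\Delta|+1)^{3L}$. In every list of more than $F$ padded switches, there are a switch $s$ and a later switch $s'$ such that $\underline{s}\,w\,s'\equiv s\,w\,\underline{s'}$ for every track $w$.
\end{proposition}

\begin{proof}
Fix a long track $z$. For arbitrary switches $s,s'$, write $s\sim s'$ if
\[
z\,\underline{s}\,z\,w\,z\,s'\,z\ \equiv\ z\,s\,z\,w\,z\,\underline{s'}\,z\qquad\text{for every track }w.
\]

\emph{Step 1: if the three components of a sequence $(s_i)_{i\in\N}$ of switches are polynomial, then $s_a\sim s_b$ for all $a,b$.} This is our counterpart of the exclusion of divergent W-patterns in~\cite{F25}. Suppose that it fails for $a,b$, a track $w$, and surrounding runs $x,y$. For any $r$, consider the sequence
\[
z\ \prod_{h=1}^r\,(w\,z)^{k_h}\,(s_{n_h}\,z)^{l_h}.
\]
For $l_i\ge1$, obtain $\rho_i$ by underlining the first switch in the $i$-th factor and placing the resulting run between $x$ and $y$. It is polynomial in each $n_h$ by assumption. It is polynomial in each $k_h$ and $l_h$ by Lemma~\ref{pump}, as every power is preceded by $z$. For $l_i$, we apply that lemma to the factor $z(s_{n_i}z)^{l_i-1}$ after the underlined switch. Given $i<j$, set $n_i=a$, $n_j=b$, $l_i=l_j=k_j=1$, and all other exponents to $0$. The sequence becomes $z\,s_a\,z\,w\,z\,s_b\,z$, so $\rho_i$ and $\rho_j$ have different outputs. Lemma~\ref{generic}(b) now contradicts finite valuedness.

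\emph{Step 2: the relation $\sim$ is transitive.} Let $s\sim s''\sim s'$, and consider
\[
z\,s\,z\,(w\,z\,s''\,z)^i\,w\,z\,s'\,z.
\]
For $i\ge1$, we can move the underlining from $s$ to the first $s''$, and from there to $s'$, while preserving $\equiv$. The runs with $s$ and with $s'$ underlined are polynomial in $i\in\N$. By Lemma~\ref{generic}(a), they are also congruent for $i=0$.

\emph{Step 3: every switch is related in both directions to one of length less than $L$.} By Corollary~\ref{triples}, a switch of length at least $L$ has a factor $\alpha\tau\beta$ in which, in each component, $\alpha,\beta$ are long loops and $\tau$ is a non-empty loop, all of one type. Replacing this factor by
\[
\alpha\tau\,\beta(\alpha\beta)^i\qquad\text{or by}\qquad\alpha(\tau\beta\alpha)^i\,\beta
\]
preserves types and gives two sequences of switches as in Step~1. They coincide at $i=1$. At $i=0$, the first is the original switch and the second is shorter. We conclude by Steps 1 and 2 and induction on the length.

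There are at most $F$ switches of length less than $L$. So the list contains $s$ and a later $s'$ with $s\sim s'$.

\emph{Step 4: removing $z$.} Write $s=z_1s_0z_2$ and $s'=z_3s'_0z_4$ with long tracks $z_1,\dots,z_4$, and consider
\[
(z_1z)^i\,s\,(zz_2)^i\,w\,(z_3z)^i\,s'\,(zz_4)^i.
\]
For $i\ge1$, underlining $s$ and underlining $s'$ give congruent runs, because $s\sim s'$. Thanks to the padding, both runs are polynomial in $i\in\N$ by Lemma~\ref{pump}. Lemma~\ref{generic}(a) gives the case $i=0$.
\end{proof}

\subsection{A bound on the valuedness}

Let $T$ be tame and finite-valued. The \emph{label} of a non-empty run is its transition if it has length one, and its type otherwise. There are at most $\Lambda=|\Delta|+n^22^{m^2}$ labels. If an accepting run is cut at times $0=t_0<t_1<\dots<t_\ell$, where $t_\ell$ is its length, the labels of the segments form its \emph{signature}. A signature is \emph{rigid} if any two runs that have the same input, the same cuts, and this signature also have the same output.

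\begin{lemma}\label{rigid}
Every non-empty accepting run can be cut into at most $L'=(2m+1)L$ segments so that its signature is rigid.
\end{lemma}

\begin{proof}
Call a factor \emph{shielded} if, for some $e$, it is an $e$-loop directly preceded by $m$ $e$-loops and directly followed by $m$ $e$-loops. Split the run into as few pieces as possible, each a single transition or shielded. There are fewer than $L$ pieces. Otherwise Corollary~\ref{triples} would give $2m+2$ groups, and the middle two could be merged into one shielded piece.

For each shielded piece, add as further cuts the $2m$ other endpoints of the loops around it. Consider two runs that have the resulting signature, a common input, and common cuts. They agree on the single transitions. Labels determine types, so the other pieces are shielded in every run with this signature. We can therefore turn one run into the other by replacing these pieces one at a time. Each replacement preserves the signature, and by Proposition~\ref{replace} it preserves the output.
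\end{proof}

Fix a rigid signature $\kappa$ of length at most $L'$. We build an automaton $\mathcal A$ that plays the role of the chain automata of Weber and Seidl~\cite{WS91,Web90}. It reads the input and guesses a run and its cuts. Its transitions record the guessed transitions of $T$. Its state consists of the number of completed segments, called the \emph{index}, and the label of the part of the current segment read so far, if any. It may end a segment only when this label is the one prescribed by $\kappa$.

The automaton has at most $N=(L'+1)(\Lambda+1)$ states, and its accepting paths are the cut runs with signature $\kappa$. The index never decreases. So, by rigidity:
\begin{quote}
$(*)$ Rerouting an accepting path between two times at which it has the same index changes neither its cuts nor its output.
\end{quote}
Put
\[
H=(2N+3)(N^2F+2),\qquad B=\Ram(N2^{m^2},mH).
\]

\begin{lemma}\label{count}
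On each input $u$, the runs with signature $\kappa$ have at most $B^{L'}$ outputs.
\end{lemma}

\begin{proof}
For each output, take the lexicographically least vector $(t_1,t_2,\dots)$ of cuts among the accepting paths of $\mathcal A$ on $u$ that produce it. Call these vectors \emph{minimal}. By rigidity, distinct outputs have distinct minimal vectors. It is therefore enough to prove the following.

\begin{claim}
For fixed $t_1,\dots,t_{i-1}$, the minimal vectors have at most $B$ values of $t_i$.
\end{claim}

Suppose that there are more. We will move the $i$-th cut of a minimal vector to an earlier time without changing the output.

\emph{Blocks.} For a word $w$, let $\Phi(w)$ be the set of triples $(p,M,q)$ such that $\mathcal A$ has a path from $p$ to $q$ on $w$ whose underlying run has matrix $M$. This is a morphism for the natural product of such sets. The sets are faithfully represented by Boolean matrices of dimension at most $N2^{m^2}$, by letting $(p,M,q)$ relate $(p,M_0)$ to $(q,M_0M)$ for every $M_0$.

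Cut $u$ at the values of $t_i$ and apply Theorem~\ref{ramsey}. We obtain values $b_0<b_1<\dots<b_H$ of $t_i$ and an idempotent $\mathcal E$ such that each \emph{block}, from $b_h$ to $b_{h+1}$, is a concatenation of $m$ words with image $\mathcal E$.

Call a state $p$ of $\mathcal A$ \emph{looping} if $\{M:(p,M,p)\in\mathcal E\}$ is non-empty. This set is then a finite semigroup, so it contains an idempotent. Choose one, and let $e_p$ be the corresponding type of $T$. On every block there is a cycle at $p$ whose underlying run is a long $e_p$-loop. We fix these cycles and call their concatenation the \emph{$p$-line}.

\emph{A padded switch for each path.} Let $h=(2N+3)j$ with $1\le j\le N^2F+1$. Take an accepting path $\pi_h$ whose vector is minimal and begins with $t_1,\dots,t_{i-1},b_h$.

Two of the $N+1$ times $b_{h-N-1},\dots,b_{h-1}$ carry the same state. So $\pi_h$ is in a looping state $p$ at some time $b_g$ with $h-N-1\le g<h$. Its index is $i-1$ from $b_0$ to $b_g$. The first block and the first $g$ blocks have the same image under $\Phi$. By $(*)$, we may therefore reroute $\pi_h$ so that it reaches $p$ at $b_1$ and follows the $p$-line until $b_g$.

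Likewise, $\pi_h$ is in the same state $q$ at two times $b_{g'}<b_{g''}$ with $h\le g'<g''\le h+N$. By $(*)$, we may assume that it follows the $q$-line between them.

From $b_{g-1}$ to $b_{g'+1}$, the runs underlying the $p$-line, $\pi_h$, and the $q$-line now form a padded switch $s_h$ for the types $e_p,e_q$. It lies between $b_{h-N-2}$ and $b_{h+N}$, so different switches are separated by at least one block.

\emph{Moving the cut.} More than $F$ of the paths $\pi_h$ have the same pair $(p,q)$. Proposition~\ref{move} gives $h<h'$ among them such that
\[
\underline{s_h}\,w\,s_{h'}\ \equiv\ s_h\,w\,\underline{s_{h'}},
\]
where $w$ is the track formed by the two lines between the switches. The right-hand side is the run underlying a factor of $\pi_{h'}$. The left-hand side also underlies a path of $\mathcal A$ from $p$ to $q$: follow $\pi_h$ across $s_h$, and then the $q$-line. Substituting this path into $\pi_{h'}$ keeps the output and the cuts $t_1,\dots,t_{i-1}$. It moves the $i$-th cut from $b_{h'}$ to $b_h$, which contradicts minimality.
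\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
There are at most $(\Lambda+1)^{L'}$ signatures of length at most $L'$. By Lemmas~\ref{rigid} and~\ref{count}, a finite-valued $T$ has at most
\[
K=\bigl((\Lambda+1)B\bigr)^{L'}
\]
outputs on each non-empty input. On the empty input it has at most $n\le K$. Each of $L'$, $\Lambda$, $N$ and $\log H$ is at most $|T|^{O(1)}2^{O(m^4)}$, and hence so are $\log B$ and $\log K$. To decide finite valuedness, compute $K$ and test $K$-valuedness by Theorem~\ref{copyful}.
\end{proof}

\subsection{Outputs in a free group}

\begin{proof}[Proof of Theorem~\ref{group}]
The proofs of Theorems~\ref{main} and~\ref{copyful} depend on the meaning of ``equal outputs'' only through Lemmas~\ref{generic}(a) and~\ref{choice}. By Magnus' theorem, distinct elements of a free group are separated in the quotients of its rational group algebra by powers of the augmentation ideal~\cite[Chapter 5]{MKS}. The image of a word in such a quotient is a linear function of its image in $A_d$, for suitable $d$. So Lemma~\ref{generic}(a) still holds. In Lemma~\ref{choice}, replace codes by a faithful representation of the free group in $\mathrm{SL}_2(\mathbb Z)$.

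For undecidability, consider machines with non-negative counters that can be incremented, decremented, and reset. It is undecidable whether the reachable counter values of such a machine are bounded~\cite{DFS98}. Polynomial programs simulate these machines with a register that is multiplied by zero at the first illegal step~\cite{BDSW17,HOPW23}. We use a commutator in place of the product.

The SST reads a path in the control graph of the machine, followed by a word $\#^j$. It holds the value $c_i$ of counter $i$ as $C_i=a^{c_i}$. It has one further variable $S$, which its first transition initializes to $b$, and it maintains the inverse of each variable alongside it. Just before each decrement of counter $i$, it sets
\[
S:=S\,C_i\,S^{-1}C_i^{-1}.
\]
On $\#^j$ it chooses a counter and a number $j'\le j$, and decrements that counter $j'$ times in this way. It then outputs $S$.

A decrement at zero makes $S$ trivial from then on. Until that happens, $S\notin\langle a\rangle$. Indeed, the centralizer of $a^c$ is $\langle a\rangle$ for $c\ne0$, and a non-trivial commutator has exponent sum zero in $a$ and so is not in $\langle a\rangle$. Each non-trivial value of $S$ lies strictly deeper in the lower central series than the previous one, so these values are distinct.

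Thus an illegal path has one output. A legal path ending with values $c_i$ has at most $2+\sum_ic_i$ outputs, and at least $\max_ic_i$ when $j$ is large. The SST is finite-valued iff the machine is bounded.
\end{proof}

\section{Conclusion}

Much of the theory of finite-valued SSTs does not depend on copylessness. Decomposition and decidable equivalence hold for all SSTs (Theorem~\ref{copyful}). Finite valuedness is decidable under polynomial growth, where the largest finite valuedness is doubly exponential (Theorem~\ref{main} and Example~\ref{ex}). For $k$-valued copyless SSTs with $k$ in unary, equivalence is \textsc{ExpSpace}-complete (Theorem~\ref{expspace}).

\paragraph{Further questions.}
We have not decided finite valuedness for word-valued SSTs of exponential growth, where Lemma~\ref{pump} fails. This problem includes deciding whether two HD0L sequences $(u_i)$ and $(v_i)$ differ in only finitely many terms. Indeed, on an input of length $\ell$, an SST can output $u_1\#\cdots\#u_\ell$ with at most one $u_i$ replaced by $v_i$.

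Some complexity questions also remain. We give no complexity bound for the procedure of Theorem~\ref{main}, and for copyless SSTs we do not improve the \textsc{PSpace} bound of~\cite{F25} on finite valuedness. The upper bound in Theorem~\ref{expspace} needs $k$ in unary, and the lower bound needs $k$ to grow. We do not know the exact complexity of equivalence when $k$ is fixed and $m$ is not, or when only finite valuedness is promised.

\end{document}
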